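\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L^\infty}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title[No Plancherel criterion for bilinear multipliers]
{There is no Plancherel criterion for $L^2\times L^2\to L^1$ multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Plancherel's theorem identifies the Fourier multipliers of $L^2$ with the bounded functions. We prove that the bilinear multipliers from $L^2\times L^2$ to $L^1$ admit no comparable description. Grafakos, He and Slav\'ikov\'a showed that every symbol in $L^q$ with bounded derivatives is such a multiplier if $q<4$. We show that for each $q>4$ the multipliers in this class are not characterized by any norm that can be expressed through linear matrix inequalities of polynomial size, even if a small power loss is allowed. This rules out Lebesgue, Lorentz, Sobolev, Besov and Schatten conditions, Hilbert space factorizations, and testing on polynomially many functions. We also show that estimating the operator norm within any constant factor is NP-hard.

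Both results rest on an embedding theorem: every trilinear form in finite dimensions can be converted into a smooth symbol of polynomial size with a comparable norm.
\end{abstract}

\maketitle

\section{Introduction}

The linear operator $f\mapsto (m\wh f\,)^\vee$ has norm $\|m\|_{L^\infty}$ on $L^2(\R^n)$, so that its boundedness can be read off the symbol. In the bilinear theory one considers
$$
T_m(f,g)(x)=\int_{\R^n}\int_{\R^n} m(\xi,\eta)\wh f(\xi)\wh g(\eta)e^{2\pi i x\cdot(\xi+\eta)}\,d\xi\, d\eta ,
$$
and the place of the $L^2$ estimate is taken by the estimate from $L^2\times L^2$ to $L^1$. A basic problem is to find a condition on $m$ that is both necessary and sufficient for it.

Many sufficient conditions are known. The first was that of Coifman and Meyer \cite{CM}. Tomita \cite{To} introduced conditions of H\"ormander type, and Grafakos, He and Honz\'ik \cite{GHH} found that the critical number of derivatives is $n/2$. For sharp conditions on the kernel, see \cite{DPS} and \cite{Cen}. In another direction, let $\LL$ be the space of smooth functions on $\R^{2n}$ that are bounded together with all their derivatives. B\'enyi and Torres \cite{BT} showed that $m\in\LL$ is not enough. Grafakos, He and Slav\'ikov\'a \cite{GHS}, looking for a substitute for Plancherel's theorem, proved that $m\in L^q\cap\LL$ is enough if $q<4$, and is not enough if $q>4$. The limiting case was studied by Slav\'ikov\'a \cite{Sl} and by Kato, Miyachi and Tomita \cite{KMT}. These results are sharp in the sense that a parameter cannot be improved, but none of the conditions is necessary.

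In this work we show that the problem has no solution in a class of conditions that is much wider than those used so far, and that the obstruction appears as soon as $q$ exceeds $4$. Our arguments apply to all exponents with
\begin{equation}\label{E:exp}
2\le p_1,p_2<\infty,\qquad \frac1p=\frac1{p_1}+\frac1{p_2}\ge\frac12 .
\end{equation}
We fix such exponents and put $p_3=p'$; the main case is $p_1=p_2=2$, $p=1$. We write $\|T_m\|$ for the norm of $T_m$ from $L^{p_1}\times L^{p_2}$ to $L^p$, and call $m$ a \emph{multiplier} if it is finite.

We must first say what counts as a criterion, since the condition $\|T_m\|<\infty$ should not. Fix a smooth function $0\le\varphi\le1$ supported in $(-\frac14,\frac14)^n$ and equal to $1$ near the origin. Let $I_N=\{0,\dots,N-1\}^n$. To an array $c\in\C^{I_N\times I_N}$ we attach the symbol
$$
m_c(\xi,\eta)=\sum_{j,k\in I_N}c_{jk}\,\varphi(\xi-j)\varphi(\eta-k).
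$$

\begin{dfn}
A norm on a finite-dimensional space has \emph{size at most $r$} if its closed unit ball can be written as
$$
\{x:\ \mathsf M(x,y)\text{ is positive semidefinite for some } y\},
$$
where $y$ ranges over a finite-dimensional space and $\mathsf M$ is a real affine map into the Hermitian $r\times r$ matrices.

Let $X$ be a Banach space that contains $C_c^\infty(\R^{2n})$ and is continuously embedded in the distributions on $\R^{2n}$. We call $X$ \emph{semidefinite} if there are a number $A$ and norms $\NN_N$ on $\C^{I_N\times I_N}$, $N\ge2$, of size at most $N^A$, such that for every $\varepsilon>0$
\begin{equation}\label{E:def}
\|m_c\|_X\le \NN_N(c)\le C_\varepsilon N^\varepsilon\|m_c\|_X .
\end{equation}
\end{dfn}

The first notion is standard in convex optimization, where it is known as semidefinite extension complexity. Rearrangement invariant spaces, Sobolev, Besov and Triebel--Lizorkin spaces, H\"ormander classes, Fourier images of Lebesgue spaces, Schatten classes and the space of Schur multipliers are all semidefinite; see Section~\ref{S:app}. In particular this is true of $L^\infty$, which solves the linear problem.

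Our main result is the following. We denote by $L^r_{-\sigma}$ the Sobolev space of order $-\sigma$.

\begin{thm}\label{T:main}
Let $q>4$ and let $X$ be a semidefinite space. Then the set of multipliers in $L^q\cap\LL$ is not equal to $X\cap L^q\cap\LL$.

More precisely, suppose that every symbol in $X\cap L^q\cap\LL$ is a multiplier. Then there are $\sigma>0$ and $m\in L^q\cap\LL$ such that $m\notin X$, although $T_m$ is bounded even from $L^{p_1}_{-\sigma}\times L^{p_2}_{-\sigma}$ to $L^p$.
\end{thm}

The number $4$ cannot be lowered. For $q<4$ the space $X=L^\infty$ gives a characterization, by \cite[Theorem 1.3 and Corollary 1.4]{GHS}. The critical smoothness $n/2$ plays the same role. A compactly supported symbol in the H\"older class $\mathcal C^s$ is an $L^2\times L^2\to L^1$ multiplier if $s>n/2$, by \cite{GHH}, while below this value we have the following.

\begin{cor}\label{C:holder}
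Let $0<s<n/2$, and let $\mathcal C^s_0$ consist of the functions in $\mathcal C^s(\R^{2n})$ supported in $[-1,1]^{2n}$. Let $X$ satisfy the definition of a semidefinite space with $m_c(N\,\cdot)$ in place of $m_c$. Then the set of multipliers in $\mathcal C^s_0$ is not equal to $X\cap\mathcal C^s_0$.
\end{cor}

\medskip

The reason for these results is that translation invariance, which diagonalizes a linear operator, hardly restricts a bilinear one. For a $d\times d$ matrix $u$ with rows $u_i$, let $\|u\|_{r,2}$ be the $\ell^r$ norm of the sequence of Euclidean lengths $|u_i|$. Let $\mathcal T_d$ be the space of \emph{all} trilinear forms $\tau$ on such matrices, with the norm
$$
\|\tau\|=\sup\big\{|\tau(u^1,u^2,u^3)|:\ \|u^s\|_{p_s,2}\le1,\ s=1,2,3\big\}.
$$

\begin{thm}\label{T:embed}
Let $d\ge2$ and $N\ge d^{36}$. There is an explicit linear map $\tau\mapsto c(\tau)$ from $\mathcal T_d$ to $\C^{I_N\times I_N}$ such that
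$$
C_0^{-1}\|\tau\|\le\|T_{m_{c(\tau)}}\|\le C_0\|\tau\|,
\qquad
\|c(\tau)\|_{\ell^\infty}\le (d^8/N)^{n/2}\|\tau\| .
$$
The constant $C_0\ge1$ depends only on $n$, $\varphi$, $p_1$ and $p_2$.
\end{thm}

If $N$ is a large power of $d$, the second inequality makes the symbol small in $L^q$ for a given $q>4$. Theorem~\ref{T:embed} also yields an obstruction that does not depend on the form of the criterion.

\begin{thm}\label{T:NP}
Let $p_1=p_2=2$, $q>4$ and $\Gamma>1$. Given an array $c$ with entries in $\mathbb Q+i\mathbb Q$ and $\|c\|_{\ell^\infty}\le N^{-2n/q}$, it is NP-hard to distinguish the case $\|T_{m_c}\|\ge\Gamma$ from the case $\|T_{m_c}\|\le1$.
\end{thm}

Thus, unless $\mathrm P=\mathrm{NP}$, no quantity computable in polynomial time is equivalent to the $L^2\times L^2\to L^1$ norm. Unless $\mathrm{NP}=\mathrm{coNP}$, the same is true of an infimum over decompositions or factorizations that can be written down and checked in polynomial time. Theorem~\ref{T:main} needs no such hypothesis.

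\medskip

We know of no earlier obstruction of this kind for bilinear multipliers. The closest result in spirit is that of Grafakos and Kalton \cite{GK}, who reduced the boundedness of Marcinkiewicz type symbols to a question on matrices and maximal operators. Without translation invariance there is a considerable literature. Norms of linear maps from $\ell^\infty$ into matrices occur in the matrix cube problem of Ben-Tal and Nemirovski \cite{BN2}. For the related problem of optimization over separable states, hardness results and semidefinite lower bounds are found in \cite{HM}, \cite{HNW}, \cite{GHR}.

The proof of Theorem~\ref{T:embed} uses the mutually unbiased bases formed by quadratic phases \cite{WF}. To deduce Theorem~\ref{T:main} we borrow three tools from complexity theory: the free games of \cite{AIM}, the pseudo-densities of Grigoriev \cite{Gr} and Schoenebeck \cite{Sch}, and the lifting theorem of Lee, Raghavendra and Steurer \cite{LRS}. (See \cite{KL} for recent exponential bounds for constraint satisfaction problems.) We need the lifting theorem over large alphabets, and we give a short proof of that version.

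\section{Preliminary material}

We write $e(t)=e^{2\pi it}$, and $\E$ denotes the average over a finite set. The first lemma is the factorization theorem of \cite{FMPTW} and \cite{GPT}.

\begin{lm}\label{L:fact}
Suppose that a norm has size at most $r$. Let $x_a$ be points of its unit ball, and let $\ell_\pi$ be real affine functions that are nonnegative on the unit ball. Then there are positive semidefinite matrices $A_\pi$ and $B_a$ of order $r+1$ with $\ell_\pi(x_a)=\tr(A_\pi B_a)$.
\end{lm}

\begin{proof}
Let $S=\{z=(x,y):\mathsf M(z)\ge0\}$, let $H$ be its affine hull, and let $z_0$ be a relative interior point of $S$. The kernel of $\mathsf M(z_0)$ lies in that of $\mathsf M(z)$ for all $z\in S$, hence for all $z\in H$. Restricting to $H$ and discarding this kernel, we may assume that $\mathsf M(z_0)$ is positive definite. The duality theorem of semidefinite programming \cite{BN1} now gives a matrix $A\ge0$ and a number $\alpha\ge0$ with $\ell_\pi(x)=\tr(A\,\mathsf M(x,y))+\alpha$ on $H$. Take $A_\pi=A\oplus\alpha$ and $B_a=\mathsf M(x_a,y_a)\oplus1$, where $(x_a,y_a)\in S$.
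\end{proof}

An array $c\in\C^{I_N\times I_N}$ also defines an operator on $\T^n$,
$$
\Theta_c(f,g)(t)=\sum_{j,k\in I_N}c_{jk}\wh f(j)\wh g(k)\,e((j+k)\cdot t),
$$
and a bilinear operator $S_c$ on $\Z_N^n$, determined by $S_c(\chi_j,\chi_k)=c_{jk}\chi_j\chi_k$, where $\chi_j(x)=e(j\cdot x/N)$. By \eqref{E:exp}, the norm of $S_c$ does not depend on the normalization of Haar measure. We need the following form of transference; compare \cite{FS}.

\begin{lm}\label{L:transfer}
The norms of $T_{m_c}$, $\Theta_c$ and $S_c$ from $L^{p_1}\times L^{p_2}$ to $L^p$ are comparable, with constants independent of $c$ and $N$.
\end{lm}

\begin{proof}
Identify $\Z_N^n$ with the grid $N^{-1}\Z^n/\Z^n$, with normalized measure. By the Marcinkiewicz--Zygmund inequalities \cite[Ch.~X, \S7]{Z}, applied in each variable, restriction to the grid is uniformly bounded in $L^r$, $r\ge1$, on polynomials with spectrum in $I_{2N}$. For $1<r<\infty$ it is an isomorphism from the polynomials with spectrum in $I_N$ onto $L^r(\Z_N^n)$, again with uniform constants. On such polynomials it intertwines $\Theta_c$ and $S_c$, so $\|S_c\|\lesssim\|\Theta_c\|$. Applying $S_c$ to the restrictions of $f(\cdot+t)$ and $g(\cdot+t)$ and integrating in $t$ gives the reverse bound when $f$ and $g$ have spectrum in $I_N$. The theorem of M.~Riesz removes this restriction.

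For a Schwartz function $f$ on $\R^n$ and $x\in\R^n$, put
$$
f^x(t)=\sum_{l\in\Z^n}\varphi^\vee(x-t-l)f(t+l),\qquad t\in\T^n .
$$
H\"older's inequality gives $\int\|f^x\|_{L^r(\T^n)}^r\,dx\lesssim\|f\|_{L^r}^r$. The $j$th Fourier coefficient of $f^x$ is $\int\varphi(\xi)\wh f(\xi+j)e(x\cdot\xi)\,d\xi$. Hence $\Phi(x,t)=\Theta_c(f^x,g^x)(t)$ satisfies
$$
T_{m_c}(f,g)(x)=\Phi(x,x),\qquad
\|\Phi\|_{L^p(\R^n\times\T^n)}\lesssim\|\Theta_c\|\,\|f\|_{L^{p_1}}\|g\|_{L^{p_2}} .
$$
The spectrum of $\Phi(\cdot,t)$ lies in $[-\frac12,\frac12]^n$, so for a fixed Schwartz function $\theta$ we have
$$
|\Phi(x,x)|^p\lesssim\int|\theta(x-x')|\,|\Phi(x',x)|^p\,dx' .
$$
We integrate in $x$ and use the periodicity of $\Phi(x',\cdot)$ to get $\|T_{m_c}\|\lesssim\|\Theta_c\|$.

Finally, take a Schwartz function $\rho$ with $|\rho|\ge1$ on $[0,1]^n$ and with $\wh\rho$ supported where $\varphi=1$. For trigonometric polynomials $f$ and $g$ we have $T_{m_c}(\rho f,\rho g)=\rho^2\,\Theta_c(f,g)$. Therefore $\|\Theta_c\|\lesssim\|T_{m_c}\|$.
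\end{proof}

\section{Proof of Theorem~\ref{T:embed}}

\begin{proof}
\textit{The construction.}
Choose a prime $P$ with $N/(2d)\le P\le N/d$, and put $\varepsilon=P^{-n/2}$ and $D=d^{n+2}$. Since $P\ge d^{34}$, we have
\begin{equation}\label{E:eps}
50\,d^2D^3\varepsilon\le1 .
\end{equation}
We work on the group $G=\Z_P^n\times\Z_d^n\cong\Z_{Pd}^n$, with normalized measure on the first factor and counting measure on the second. The rows of a $d\times d$ matrix are indexed by $i\in\Z_d$, which we regard as the first coordinate axis of $\Z_d^n$. The columns are indexed by $a\in\{1,\dots,d\}$.

Consider the $d^2$ integers $k+2d^2k^2$, $1\le k\le d^2$. They are at most $3d^6$, and the sum of two of them determines the unordered pair. Relabel them as $\gamma_{ia}$ and define
$$
w_{ia,x}(t)=e\big(\gamma_{ia}(t-x)\cdot(t-x)/P\big),\qquad t,x\in\Z_P^n .
$$
For fixed $(i,a)$, the functions $w_{ia,x}$, $x\in\Z_P^n$, form an orthonormal basis of $L^2(\Z_P^n)$. By the evaluation of Gauss sums,
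\begin{equation}\label{E:gauss}
|\langle w_{ia,x},w_{i'a',x'}\rangle|=\varepsilon\qquad\text{if }(i,a)\ne(i',a'),
\end{equation}
and the inner product of $w_{ia,x}$ with any character also has modulus $\varepsilon$.

For a function $f$ on $G$ and $(x,y)\in G$, let $\wt f(x,y)$ be the matrix with entries
$$
\wt f(x,y)_{ia}=\langle f(\cdot,y+i),w_{ia,x}\rangle .
$$
Given $\tau\in\mathcal T_d$, define
$$
\Lambda(f_1,f_2,f_3)=\sum_{(x,y)\in G}\tau\big(\wt f_1(x,y),\wt f_2(x,y),\wt f_3(x,y)\big).
$$
This form is invariant under simultaneous translations. It therefore equals $\int_GS_c(f_1,f_2)f_3$ for an array $c=c(\tau)$ indexed by $I_{Pd}\times I_{Pd}$, which depends linearly on $\tau$. We extend $c$ by zero to $I_N\times I_N$; this does not change $m_c$.

Assume from now on that $\|\tau\|=1$. Let $|u|$ be the Euclidean norm of a matrix $u$. Since $p_s\ge2$, we have $|\tau(u^1,u^2,u^3)|\le|u^1||u^2||u^3|$. For a character $\chi$ we have $|\wt\chi(x,y)|=d\varepsilon$. The group $G$ has $P^nd^n$ points and measure $d^n$, so
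$$
|c_{jk}|=d^{-n}|\Lambda(\chi_j,\chi_k,\overline{\chi_j\chi_k})|\le P^n(d\varepsilon)^3=d^3\varepsilon\le(d^8/N)^{n/2}.
$$
By Lemma~\ref{L:transfer}, it remains to prove that $1/250\le\|S_c\|\le4$.

\medskip

\textit{The upper bound.}
Let $\|f_s\|_{L^{p_s}(G)}\le1$ for $s=1,2,3$, and set $\alpha_s(y)=\|f_s(\cdot,y)\|_{L^2}$. Then $\|\alpha_s\|_{\ell^{p_s}}\le1$, and Parseval's identity gives
\begin{equation}\label{E:pars}
\sum_{x,y}|\wt f_s(x,y)|^2=d^2\sum_y\alpha_s(y)^2\le D .
\end{equation}
Let $E$ be the set of $x$ such that $|\wt f_1(x,y)|>1/D$ for some $y$. By \eqref{E:pars} it has at most $D^3$ elements. By \eqref{E:pars} and the Cauchy--Schwarz inequality, the terms with $x\notin E$ contribute at most $1$ to $|\Lambda|$.

By \eqref{E:eps} and \eqref{E:gauss}, the Gram matrix of all the functions $w_{ia,x}$ with $x\in E$ has norm at most $1+d^2D^3\varepsilon\le2$. Thus, for every $y\in\Z_d^n$,
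$$
\sum_{x\in E}\sum_i\big|\wt f_s(x,y-i)_i\big|^2
=\sum_{x\in E}\sum_{i,a}|\langle f_s(\cdot,y),w_{ia,x}\rangle|^2\le2\alpha_s(y)^2 .
$$
Because $p_s\ge2$, it follows that the function $(x,y)\mapsto\|\wt f_s(x,y)\|_{p_s,2}$ has norm at most $\sqrt2$ in $\ell^{p_s}(E\times\Z_d^n)$. By H\"older's inequality, the terms with $x\in E$ contribute at most $2\sqrt2$. Hence $\|S_c\|\le4$.

\medskip

\textit{The lower bound.}
Fix $i$ and let $h=\sum_a\lambda_aw_{ia,0}$. Expanding the powers of $h$ and using the choice of the $\gamma_{ia}$, Gauss sums and \eqref{E:eps}, we obtain
$$
\|h\|_{L^2}^2\ge(1-d\varepsilon)|\lambda|^2\ge\tfrac12|\lambda|^2,\qquad
\|h\|_{L^4}^4\le(2+d^2\varepsilon)|\lambda|^4\le3|\lambda|^4 .
$$
Thus $\|h\|_{L^1}\ge\|h\|_{L^2}^3\|h\|_{L^4}^{-2}\ge|\lambda|/5$. By the Hahn--Banach theorem, every $v\in\C^d$ is then the sequence of inner products with $w_{ia,0}$, $1\le a\le d$, of a function bounded by $5|v|$.

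Choose matrices with $\|u^s\|_{p_s,2}=1$ and $\tau(u^1,u^2,u^3)=1$. One of the three exponents, say $p_{s_0}$, is at most $3$. Put
$$
f_{s_0}(\cdot,i)=\sum_au^{s_0}_{ia}\,w_{ia,0}.
$$
For $s\ne s_0$, let $f_s(\cdot,i)$ be bounded by $5|u^s_i|$ and have inner products $u^s_{ia}$ with the functions $w_{ia,0}$. Let all three functions vanish when $y$ is off the first coordinate axis. Then $\|f_s\|_{L^{p_s}}\le5$ for every $s$, and $\wt f_s(0,0)=u^s$ for $s\ne s_0$. By \eqref{E:gauss},
$$
\big|\wt f_{s_0}(x,y)-\mathbf 1_{(x,y)=(0,0)}\,u^{s_0}\big|\le d^2\varepsilon\qquad\text{for all }(x,y)\in G.
$$
Applying \eqref{E:pars} to the other two functions, we get
$$
|\Lambda(f_1,f_2,f_3)-1|\le25\,Dd^2\varepsilon\le\tfrac12 .
$$
Hence $\|S_c\|\ge1/250$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}

We shall deduce the theorem from the following quantitative statement.

\begin{thm}\label{T:quant}
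For $q>4$ and $A\ge1$ there is $\delta>0$ such that the following holds for all large $N$. Let $\NN$ be a norm on $\C^{I_N\times I_N}$ of size at most $N^A$ such that $\|T_{m_c}\|\le\NN(c)$ for all $c$. Then there is an array $c$ with
$$
\|T_{m_c}\|\le1,\qquad\|c\|_{\ell^\infty}\le N^{-2n/q},\qquad\NN(c)\ge N^\delta .
$$
\end{thm}

Let $\Sigma$ be a finite abelian group and $V$ a finite set. A function on $\Sigma^V$ has \emph{degree} at most $\nu$ if it is a linear combination of characters, each depending on at most $\nu$ coordinates. A real function $\Delta$ on $\Sigma^V$ is \emph{$\nu$-positive} if $\E\,\Delta|g|^2\ge0$ for every $g$ of degree at most $\nu$.

We first construct a system of equations that is very far from solvable, but that looks solvable to functions of low degree. Fix $\nu\ge1$ and a large prime $Q$. Let $\Sigma$ be the group of polynomials over $\Z_Q$ of degree less than $4\nu$, and let $V$ be the disjoint union of two copies of $\Z_Q$. We write $z\in\Sigma^V$ as $z=((z_i),(z_j'))$. For a matrix $b\in\Z_Q^{\Z_Q\times\Z_Q}$, let $\val(z)$ be the proportion of the pairs $(i,j)\in\Z_Q^2$ for which
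\begin{equation}\label{E:system}
z_i(j)+z_j'(i)=b_{ij}.
\end{equation}

\begin{lm}\label{L:pseudo}
If $Q$ is large in terms of $\nu$, there is a matrix $b$ such that $\val(z)\le Q^{-1/2}$ for all $z$. Moreover, there is a $\nu$-positive function $\Delta$ with
$$
|\Delta|\le Q^{4\nu(\nu+1)},\qquad\E\,\Delta=1,\qquad\E\,\Delta\val=1 .
$$
\end{lm}

\begin{proof}
Choose $b$ uniformly at random. For fixed $z$, the expectation of $2^{Q^2\val(z)}$ is $(1+1/Q)^{Q^2}\le e^Q$. So $\val(z)>Q^{-1/2}$ has probability at most $e^Q2^{-Q^{3/2}}$. There are only $Q^{8\nu Q}$ points $z$, and the first claim follows.

For a matrix $\lambda$ over $\Z_Q$, let $|\lambda|$ be the number of its nonzero rows plus the number of its nonzero columns, and let
$$
\chi_\lambda(z)=e\Big(Q^{-1}\sum_{i,j}\lambda_{ij}\big(z_i(j)+z'_j(i)\big)\Big).
$$
An element of $\Sigma$ can take arbitrary values at any $4\nu$ points. Therefore
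\begin{equation}\label{E:supp}
\text{if $|\lambda|\le4\nu$, then $\chi_\lambda$ depends on exactly $|\lambda|$ coordinates.}
\end{equation}
Call $\lambda$ small if $|\lambda|\le2\nu$. There are at most $Q^{4\nu}Q^{4\nu^2}$ small matrices, and by \eqref{E:supp} they give distinct characters. Put
$$
\Delta=\sum_{\lambda\text{ small}}e(-\lambda\cdot b/Q)\,\chi_\lambda,
\qquad\beta(\chi)=\E\,\Delta\chi .
$$
Then $\Delta$ is real and obeys the stated bound. We have $\beta(\chi_\lambda)=e(\lambda\cdot b/Q)$ for small $\lambda$, and $\beta$ vanishes on all other characters. In particular $\E\,\Delta=1$. The indicator of \eqref{E:system} is the average of $e(-\lambda\cdot b/Q)\chi_\lambda$ over the matrices $\lambda$ supported at $(i,j)$. Hence $\E\,\Delta\val=1$.

For characters $\chi,\chi'$ of degree at most $\nu$, write $\chi\sim\chi'$ if $\chi\overline{\chi'}=\chi_\lambda$ with $\lambda$ small. Suppose also that $\chi'\overline{\chi''}=\chi_{\lambda'}$ with $\lambda'$ small and $\chi''$ of degree at most $\nu$. Then $|\lambda+\lambda'|\le4\nu$, and $\chi_{\lambda+\lambda'}=\chi\overline{\chi''}$ has degree at most $2\nu$. By \eqref{E:supp}, $\lambda+\lambda'$ is small. Thus $\sim$ is an equivalence relation, and within the class of a character $\chi_0$ we have
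$\beta(\chi\overline{\chi'})=\beta(\chi\overline{\chi_0})\,\overline{\beta(\chi'\overline{\chi_0})}$.
If $g$ has degree at most $\nu$ and $\chi_0$ runs through a set of representatives, it follows that
$$
\E\,\Delta|g|^2=\sum_{\chi_0}\Big|\sum_{\chi\sim\chi_0}\wh g(\chi)\beta(\chi\overline{\chi_0})\Big|^2\ge0 .\qedhere
$$
\end{proof}

Let $[L]=\{1,\dots,L\}$. An element $a\in\Sigma^{V\times[L]}$ offers a list of $L$ candidates for each coordinate. An element $\pi\in[L]^V$ selects one from each list, and so produces the point $a_\pi=(a(v,\pi_v))_{v\in V}$ of $\Sigma^V$. The next lemma is our version of the lifting theorem of \cite{LRS}. Its bound does not depend on $\Sigma$.

\begin{lm}\label{L:lift}
Let $\psi:\Sigma^V\to[0,1]$, and let $\Delta$ be $\nu$-positive with $|\Delta|\le K$ and $\E\,\Delta\psi\le-1$. Suppose that $\psi(a_\pi)=\tr(A_\pi B_a)$ for all $a$ and $\pi$, where $A_\pi$ and $B_a$ are positive semidefinite of order $r$. Then
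$$
\Big(\frac{L}{t|V|}\Big)^{\nu+1}\le512K^2r,\qquad\text{where } t=\lceil3K\log(17Kr)\rceil .
$$
\end{lm}

\begin{proof}
Note that $K\ge1$. Let $\bar A=\E_\pi A_\pi$. We restrict to the range of $\bar A$ and replace $A_\pi$ by $\bar A^{-1/2}A_\pi\bar A^{-1/2}$ and $B_a$ by $\bar A^{1/2}B_a\bar A^{1/2}$. So we may assume that $\E_\pi A_\pi=I$, the order being at most $r$. Then $\tr B_a=\E_\pi\psi(a_\pi)\le1$. Let $A'_\pi=A_\pi$ if $\tr A_\pi\le2r$, which is the case for at least half of the $\pi$, and let $A'_\pi=0$ otherwise. Define Hermitian matrices
$$
Y(a)=\E_\pi\,\Delta(a_\pi)A'_\pi,\qquad W(a)=\big(I-Y(a)/K\big)^t,
$$
and put $Z=\E_a\tr W^2$. We estimate $\E_a\tr(YW^2)$ from above and from below.

The eigenvalues of $Y$ lie in $[-K,K]$. Let $\mu(a)\ge0$ be the negative part of the least one. For fixed $\pi$ the point $a_\pi$ is uniformly distributed, so
$$
-\E_a\mu\le\E_a\tr(YB_a)\le-\tfrac12 .
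$$
Since $\tr W^2\ge(1+\mu/K)^{2t}-1$, Jensen's inequality gives $Z\ge(1+\frac1{2K})^{2t}-1$. Our choice of $t$ ensures that $(1+\frac1{5K})^{2t}\ge17Kr$, and so $Z\ge16Kr(1+\frac1{4K})^{2t}$. Treating separately the eigenvalues of $Y$ that exceed $-\frac14$, we obtain
\begin{equation}\label{E:above}
\E_a\tr(YW^2)\le-\frac Z4+2Kr\Big(1+\frac1{4K}\Big)^{2t}\le-\frac Z8 .
\end{equation}

As functions of $a$, the entries of $W$ have degree at most $t|V|$. For each $\pi$, split the Fourier expansion of $W$ as $W'_\pi+W''_\pi$, where $W''_\pi$ collects the characters that depend on more than $\nu$ of the coordinates $(v,\pi_v)$. A given set of $\nu+1$ coordinates is selected by a random $\pi$ with probability at most $L^{-\nu-1}$. Hence each character of $W$ belongs to $W''_\pi$ with probability at most $\kappa=(t|V|/L)^{\nu+1}$. Write
$$
[U]^2=\E_{\pi,a}\|(A'_\pi)^{1/2}U\|_{HS}^2 .
$$
By Parseval's identity and the inequalities $\E_\pi A'_\pi\le I$ and $A'_\pi\le2rI$,
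$$
[W']^2\le[W]^2\le Z,\qquad[W'']^2\le2r\kappa Z .
$$
If $\pi$ and the coordinates of $a$ that it does not select are fixed, the entries of $(A'_\pi)^{1/2}W'_\pi$ are functions of $a_\pi$ of degree at most $\nu$. Therefore
$\E_{\pi,a}\,\Delta(a_\pi)\|(A'_\pi)^{1/2}W'_\pi\|_{HS}^2\ge0$, and
\begin{align*}
\E_a\tr(YW^2)&=\E_{\pi,a}\,\Delta(a_\pi)\|(A'_\pi)^{1/2}W\|_{HS}^2\\
&\ge-K[W'']\big([W]+[W']\big)\ge-2K(2r\kappa)^{1/2}Z .
\end{align*}
Comparison with \eqref{E:above} gives $1\le512K^2r\kappa$.
\end{proof}

We now turn the system \eqref{E:system} into trilinear forms. Let $p^*=\max(p_1,p_2)$.

\begin{prop}\label{P:forms}
Let $\nu\ge1$, let $Q$ be a prime that is large in terms of $\nu$, and let $d=Q^{48\nu(\nu+1)}$. Let $\NN$ be a norm on $\mathcal T_d$ of size less than $d^{\nu/4}$ such that $\|\tau\|\le\NN(\tau)$ for all $\tau$. Then there is $\tau\in\mathcal T_d$ with $\|\tau\|\le Q^{-1/(2p^*)}$ and $\NN(\tau)>\frac12$.
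\end{prop}

\begin{proof}
Take $b$ and $\Delta$ from Lemma~\ref{L:pseudo}. Put $K=Q^{4\nu(\nu+1)}$ and $L=K^6$, so that $d=L^2$. Consider vectors
$$
u\in L^{p_1}(\Z_Q;\ell^2_L),\qquad v\in L^{p_2}(\Z_Q;\ell^2_L),\qquad w\in L^{p_3}(\Z_Q^2;\ell^2_{L^2}),
$$
where the outer measures are normalized. After multiplying by constants and adding zero coordinates, we may regard trilinear forms on these spaces as elements of $\mathcal T_d$ with the same norm.

For $a\in\Sigma^{V\times[L]}$, let $R^a_{ij}(k,l)=1$ if the $k$th candidate for $z_i$ and the $l$th candidate for $z'_j$ satisfy \eqref{E:system}, and let $R^a_{ij}(k,l)=0$ otherwise. Define
$$
\tau^a(u,v,w)=\E_{i,j}\sum_{k,l\in[L]}R^a_{ij}(k,l)\,u_i(k)\,v_j(l)\,w_{ij}(k,l).
$$
We claim that $\|\tau^a\|\le Q^{-1/(2p^*)}$. Let $u,v,w$ have norm one. Choose $\pi=((\pi_i),(\pi'_j))$ at random with independent coordinates, with distributions $|u_i(\cdot)|^2/|u_i|^2$ and $|v_j(\cdot)|^2/|v_j|^2$. (Any distribution will do if the vector vanishes.) Let $\theta_{ij}$ be the probability that $R^a_{ij}(\pi_i,\pi'_j)=1$. Then $\E_{i,j}\theta_{ij}$ is the expectation of $\val(a_\pi)$, so it is at most $Q^{-1/2}$. By the Cauchy--Schwarz inequality,
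$$
|\tau^a(u,v,w)|\le\E_{i,j}\,|u_i|\,|v_j|\,\theta_{ij}^{1/2}\,|w_{ij}| .
$$
The function $|u_i||v_j|$ has norm at most one in $L^{\min(p_1,p_2)}(\Z_Q^2)$. Since $p^*\ge2$ and $\theta_{ij}\le1$, the function $\theta_{ij}^{1/2}$ has norm at most $Q^{-1/(2p^*)}$ in $L^{p^*}(\Z_Q^2)$. H\"older's inequality proves the claim.

Suppose that $\NN(\tau^a)\le\frac12$ for every $a$. For $\pi\in[L]^V$, let $u^\pi_i$, $v^\pi_j$ and $w^\pi_{ij}$ be the basis vectors with indices $\pi_i$, $\pi'_j$ and $(\pi_i,\pi'_j)$. Then $u^\pi,v^\pi,w^\pi$ have norm one, so the affine function
$$
\ell_\pi(\tau)=1-\operatorname{Re}\tau(u^\pi,v^\pi,w^\pi)
$$
is nonnegative on the unit ball of $\NN$. This ball contains $2\tau^a$, and $\ell_\pi(2\tau^a)=\psi(a_\pi)$ with $\psi=1-2\val$. We have $0\le\psi\le1$ and $\E\,\Delta\psi=-1$. By Lemma~\ref{L:fact}, the hypotheses of Lemma~\ref{L:lift} hold with $r=d^{\nu/4}=K^{3\nu}$. For large $Q$ we have $t|V|\le C_\nu K^2\log K\le K^3$. The lemma then gives $K^{3\nu+3}\le512K^{3\nu+2}$, which is false.
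\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:quant}]
Let $\eta=\min\big(\frac1{36},\frac18(1-\frac4q)\big)$. Fix an integer $\nu\ge8A/\eta$, and put $\gamma=48\nu(\nu+1)$. For large $N$, choose a prime $Q$ between $\frac12N^{\eta/\gamma}$ and $N^{\eta/\gamma}$, and let $d=Q^\gamma$. Then
$$
N\ge d^{36},\qquad(d^8/N)^{n/2}\le N^{-2n/q},\qquad d^{\nu/4}>N^A .
$$
By Theorem~\ref{T:embed}, $\tau\mapsto C_0\,\NN(c(\tau))$ is a norm on $\mathcal T_d$ that dominates $\|\tau\|$. Its size is at most $N^A$, because $c(\tau)$ is linear in $\tau$. Let $\tau$ be the form given by Proposition~\ref{P:forms}, and set $c=C_0^{-1}Q^{1/(2p^*)}c(\tau)$. Then $\|T_{m_c}\|\le1$ and $\|c\|_{\ell^\infty}\le N^{-2n/q}$, while $\NN(c)\ge Q^{1/(2p^*)}/(2C_0^2)$. We may take $\delta=\eta/(3p^*\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
It suffices to prove the second assertion. The quantity $\|T_m\|$ is the supremum of the seminorms $|\int T_m(f,g)h|$ over normalized Schwartz functions $f,g,h$. These seminorms are continuous on the Fr\'echet space $X\cap L^q\cap\LL$, where $\|T_m\|$ is finite by assumption. By the uniform boundedness principle, there are $C$ and $M$ such that on this space
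$$
\|T_m\|\le C\Big(\|m\|_X+\|m\|_{L^q}+\sum_{|\alpha|\le M}\|\partial^\alpha m\|_{L^\infty}\Big).
$$
Hence, with $\NN_N$ as in \eqref{E:def},
$$
\|T_{m_c}\|\le\NN(c):=C'\max\big(\NN_N(c),\,N^{2n/q}\|c\|_{\ell^\infty}\big).
$$
A disc in $\C$ is defined by a $2\times2$ matrix inequality, so $\NN$ has size at most $N^A+2N^{2n}$. Theorem~\ref{T:quant} and \eqref{E:def} now give $\delta>0$ and, for all large $N$, symbols $m^N=m_c$ with
$$
\|T_{m^N}\|\le1,\qquad\|c\|_{\ell^\infty}\le N^{-2n/q},\qquad\|m^N\|_X\ge N^{\delta/2}.
$$

Let $\sigma=\delta/5$. Let $\mathcal Y$ be the Fr\'echet space of all $m\in L^q\cap\LL$ for which $T_m$ maps $L^{p_1}_{-\sigma}\times L^{p_2}_{-\sigma}$ to $L^p$. The symbols $m^N$ are bounded in $L^q\cap\LL$ and supported where $|\xi|+|\eta|\lesssim N$. So the sequence $N^{-2\sigma}m^N$ is bounded in $\mathcal Y$, and it is unbounded in $X$. If $\mathcal Y$ were contained in $X$, the inclusion would be continuous by the closed graph theorem. Thus some $m\in\mathcal Y$ lies outside $X$.
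\end{proof}

\section{Consequences and corollaries}

\begin{proof}[Proof of Corollary~\ref{C:holder}]
Let $q=2n/s>4$. The symbol $m_c(N\,\cdot)$ lies in $\mathcal C^s_0$, with norm at most $CN^{2n/q}\|c\|_{\ell^\infty}$. By dilation invariance, its operator has norm $\|T_{m_c}\|$. Suppose that every symbol in $X\cap\mathcal C^s_0$ is a multiplier. The first half of the preceding proof gives a sequence of symbols $m_c(N\,\cdot)$ that is unbounded in $X$, but bounded in the Banach space of multipliers belonging to $\mathcal C_0^s$. By the closed graph theorem, the latter space is not contained in $X$.
\end{proof}

For Theorem~\ref{T:NP} we use the hardness of label cover. An instance consists of a bipartite multigraph with vertex sets $\mathcal W$ and $\mathcal Z$ and edges $e=(w_e,z_e)$, in which all vertices of $\mathcal W$ have the same degree, two finite alphabets $\mathcal A$ and $\mathcal A'$, and maps $\rho_e:\mathcal A\to\mathcal A'$. A labeling of $\mathcal W$ by $\mathcal A$ and of $\mathcal Z$ by $\mathcal A'$ satisfies $e$ if $\rho_e$ sends the label of $w_e$ to the label of $z_e$. The PCP theorem \cite{ALMSS} and the parallel repetition theorem \cite{Raz} give the following: \emph{for each $\theta>0$, it is NP-hard to distinguish instances in which some labeling satisfies every edge from instances in which no labeling satisfies more than a proportion $\theta$ of the edges.}

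\begin{proof}[Proof of Theorem~\ref{T:NP}]
We may assume that $\Gamma$ and $C_0$ are integers. Let $R=16C_0^2\Gamma$, $k=R^2$ and $\theta=R^{-6}$. To an instance we attach a bilinear map $B$ whose inputs are functions on $\mathcal W^k\times\mathcal A^k$. The purpose of using $k$ vertices instead of one is to prevent the inputs from gaining by concentration. For such a function $u$, put
$$
U(\mathbf w)=\|u(\mathbf w,\cdot)\|_{\ell^2},\qquad\|u\|^2=\E\,U^2 ,
$$
and let $V$ correspond to $v$ in the same way. For $i\le k$ and $\omega\in\mathcal W^{k-1}$, let $u^i_\omega(w,a)\in\ell^2(\mathcal A^{k-1})$ be the vector obtained from $u$ by putting $(w,a)$ in the $i$th position and the vertices $\omega$ in the others. Define
$$
B(u,v)(i,\omega,\omega',z)=\Big(\E_e\,\mathbf 1_{z_e=z}\sum_{a:\,\rho_e(a)=b}u^i_\omega(w_e,a)\otimes v^i_{\omega'}(w_e,a)\Big)_{b\in\mathcal A'} ,
$$
and measure the output by $\|B(u,v)\|=\E_{i,\omega,\omega'}\sum_z\|B(u,v)(i,\omega,\omega',z)\|_{\ell^2}$.

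Suppose that a labeling satisfies every edge. Let $u(\mathbf w,\cdot)=v(\mathbf w,\cdot)$ be the basis vector given by the labels of $\mathbf w$. Then $\|u\|=\|v\|=\|B(u,v)\|=1$.

For general $u$ and $v$, the triangle inequality gives $\|B(u,v)\|\le\E_{i,\omega,\omega'}\sum_z\|y_z\|_{\ell^2}$, where
$$
y_z(b)=\E_e\,\mathbf 1_{z_e=z}\sum_{a:\,\rho_e(a)=b}r(w_e,a),\qquad
r(w,a)=|u^i_\omega(w,a)|\,|v^i_{\omega'}(w,a)| .
$$
Let $U_i$ and $V_i$ be the conditional expectations of $U$ and $V$ given the $i$th vertex. The functions $U_i-\E U$ are the projections of $U$ onto mutually orthogonal subspaces. Bounding $\ell^2$ by $\ell^1$ and using the Cauchy--Schwarz inequality in $a$, we get
\begin{equation}\label{E:flat}
\|B(u,v)\|\le\E_i\E_w\,U_i(w)V_i(w)\le\big((\E U)^2+\|u\|^2/k\big)^{1/2}\|v\| .
\end{equation}
The same holds with $u$ and $v$ exchanged. The first inequality also shows that $\|B\|\le1$.

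Now suppose that no labeling satisfies more than a proportion $\theta$ of the edges. If $U,V\le R$, then each $R^{-2}r(w,\cdot)$ is dominated by a probability distribution on $\mathcal A$. Label each $w$ at random according to this distribution, and label each $z$ by a point where $y_z$ is largest. This shows that $\sum_z\|y_z\|_{\ell^\infty}\le R^2\theta$. Also $\sum_z\|y_z\|_{\ell^1}\le R^2$. Hence $\|B(u,v)\|\le R^2\theta^{1/2}=1/R$.

For arbitrary $u$ and $v$ of norm one, split off the parts where $U>R$ and where $V>R$. Since $\E\,U\mathbf 1_{U>R}\le1/R$, and likewise for $V$, estimate \eqref{E:flat} bounds each of the two resulting terms by $\sqrt2/R$. Thus $\|B\|\le4/R$.

After a rational rescaling and the addition of zero coordinates, $B$ is the bilinear map associated with a form $\tau\in\mathcal T_d$, where $d$ is polynomial in the size of the instance. Let $N$ be a large fixed power of $d$, and let $c=2C_0\Gamma\,c(\tau)$. By Theorem~\ref{T:embed}, $\|c\|_{\ell^\infty}\le\frac12N^{-2n/q}$, and $\|T_{m_c}\|$ is at least $2\Gamma$ in the first case and at most $\frac12$ in the second. Each entry of $c$ is an explicit sum of polynomially many rational multiples of roots of unity. In polynomial time we can therefore replace it by an element of $\mathbb Q+i\mathbb Q$ at distance at most $\frac14N^{-2n}$. This changes $\|T_{m_c}\|$ by at most $\frac14$.
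\end{proof}

\begin{rmk}
Our results leave open the case $q=4$ of Theorem~\ref{T:main}. They do not exclude characterizations for symbols with additional structure, such as radial or homogeneous ones. We do not know whether the exponent $\delta$ in Theorem~\ref{T:quant} can be chosen independently of $A$.
\end{rmk}

\section{Applications}\label{S:app}

We now describe the criteria that Theorem~\ref{T:main} excludes. The constructions in the next lemma are standard; see \cite{BN1}. A norm on $\R^k$ is called symmetric if it is invariant under permutations and sign changes.

\begin{lm}\label{L:calc}
\begin{enumerate}[\rm(a)]
\item Size does not increase on passing to a subspace or to a quotient.
\item The operator norm and the trace norm of $k\times k$ matrices have size at most $2k+1$.
\item Let $\NN_1,\dots,\NN_k$ have size at most $r$, and let $\|\cdot\|_E$ be a symmetric norm on $\R^k$. Then $\|(\NN_i(x_i))_i\|_E$ is within a factor $\log_2(2k)$ of a norm of size at most $kr+4k^2$.
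\item Every unitarily invariant norm of $k\times k$ matrices is within a factor $\log_2(2k)$ of a norm of size $O(k^2)$.
\end{enumerate}
\end{lm}

\begin{proof}
Part (a) follows from the definition. For (b), consider the condition
\begin{equation}\label{E:block}
\begin{pmatrix}y&x\\x^*&y'\end{pmatrix}\ge0 .
\end{equation}
With $y=y'=I$ it defines the unit ball of the operator norm. With free variables $y,y'$ subject to $\tr y+\tr y'\le2$, it defines that of the trace norm.

For (c), let $\phi(j)$ be the $E$-norm of the indicator of a set with $j$ elements. For $y\in\R^k$ with nonnegative entries, let $s_j(y)$ be the sum of the $j$ largest entries. Averaging over permutations, and splitting the decreasing rearrangement into dyadic blocks, we get
$$
\max_j\frac{\phi(j)}js_j(y)\le\|y\|_E\le\log_2(2k)\max_j\frac{\phi(j)}js_j(y).
$$
The condition $\NN_i(x_i)\le y_i$ is expressed by requiring $y_i\ge0$ and multiplying the constant term in the matrix inequality for $\NN_i$ by $y_i$. Since $s_j(y)=\min_t\big(jt+\sum_i(y_i-t)_+\big)$, an upper bound on $s_j(y)$ takes $2k+1$ scalar inequalities in auxiliary variables. This proves (c). Part (d) follows in the same way, because the sum of the $j$ largest singular values of $x$ is the minimum of $\|x'\|_{\mathrm{tr}}+j\|x-x'\|_{\mathrm{op}}$ over $x'$.
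\end{proof}

Consequently $X$ is semidefinite whenever $\|m_c\|_X$ is comparable to a norm obtained by nesting these operations a bounded number of times, each time with polynomially many terms. Finite intersections of semidefinite spaces are semidefinite as well.

\subsection{Conditions on size and smoothness}
If $X$ is rearrangement invariant, then $\|m_c\|_X$ is a symmetric norm of the numbers $|c_{jk}|$. This covers all Lebesgue, Lorentz and Orlicz norms, of the symbol or of finitely many of its derivatives. Mixed and polynomially weighted Lebesgue norms give iterated weighted $\ell^r$ norms of $c$.

The norm of an inhomogeneous Sobolev, Besov or Triebel--Lizorkin space is comparable to an iterated weighted $\ell^r$ norm of wavelet coefficients. For $m_c$, and also for $m_c(N\,\cdot)$, the scales below a fixed negative power of $N$ are negligible, and polynomially many coefficients remain. The same holds after the dyadic localization that appears in H\"ormander's condition. So no finite combination of conditions of these types characterizes the multipliers in $L^q\cap\LL$ for any $q>4$.

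\subsection{Conditions that detect cancellation}
The $L^r$ norm of the kernel of $T_{m_c}$ is comparable to the norm in $L^r(\T^{2n})$ of the polynomial with coefficients $c$, and hence to a normalized $\ell^r$ norm of $O(N^{2n})$ of its values. If $m_c$ is regarded as the kernel of an integral operator on $L^2(\R^n)$, its singular values are a fixed multiple of those of the matrix $c$, so Lemma~\ref{L:calc}(d) covers the Schatten classes.

A natural candidate for a characterization comes from Grothendieck's description of Schur multipliers. If $m(\xi,\eta)=\langle a(\xi),b(\eta)\rangle$ with bounded Hilbert space valued functions $a$ and $b$, then $T_m$ maps $L^2\times L^2$ to $L^1$. For $m_c$, the least value of $\|a\|_\infty\|b\|_\infty$ is at most one exactly when \eqref{E:block} holds with $x=c$ and with the diagonal entries of $y$ and $y'$ at most one. Theorem~\ref{T:main} therefore applies to this condition too. By Lemma~\ref{L:calc}(a) and (c), Theorem~\ref{T:quant} also rules out criteria that split $c$ into several pieces and impose a different one of the above conditions on each.

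\subsection{Testing conditions}
Let $p_1=p_2=2$. The norm of $\Theta_c$ is the supremum of the operator norms of the matrices
$$
c^h=\big(c_{jk}\,\wh h(-j-k)\big)_{j,k\in I_N},\qquad\|h\|_{L^\infty(\T^n)}\le1 .
$$
In the spirit of the $T(1)$ theorem, one might hope that a few well chosen functions $h$ suffice. This fails even though the test runs over all $f$ and $g$.

\begin{cor}
For every $A$ there is $\delta>0$ with the following property. If $N$ is large and $\mathcal H$ is any set of at most $N^A$ functions on $\T^n$ bounded by one, then there is an array $c$ such that $\|c^h\|_{\mathrm{op}}\le1$ for every $h\in\mathcal H$, while $\|T_{m_c}\|_{L^2\times L^2\to L^1}\ge N^\delta$.
\end{cor}

\begin{proof}
The norm $\NN_0(c)=\max\big(\|c\|_{\ell^\infty},\max_{h\in\mathcal H}\|c^h\|_{\mathrm{op}}\big)$ has size at most $2N^{A+n}+2N^{2n}$, and $\NN_0(c)\le\|\Theta_c\|\lesssim\|T_{m_c}\|$. Let $2\delta$ be the exponent that Theorem~\ref{T:quant} provides for norms of this size and $q=5$. If the assertion fails, then $\|T_{m_c}\|\le N^\delta\NN_0(c)$ for all $c$. The theorem, applied to $N^\delta\NN_0$, gives an array with $\|T_{m_c}\|\le1$ and $\NN_0(c)\ge N^\delta$. This is impossible for large $N$.
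\end{proof}

\end{document}
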